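# Soliton-like Collision and Overtaking in Coupled Excitable Fibers: A Proof for All Time and a Formula for the Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two mutually coupled FitzHugh–Nagumo fibers with unequal diffusion coefficients. Suetani, Yanagita and Aihara found numerically that a synchronized pulse and a solitary pulse can emerge from a collision with their profiles restored. We prove this behavior for a small excitation threshold, slow recovery and strongly unequal diffusion. On a long ring, the pulses survive infinitely many head-on or overtaking collisions, with an error that stays small for all time. In the limit, the synchronized pulse is not displaced, and the solitary pulse is delayed by one refractory period, which is given by an explicit integral. The coupling threshold in the theorem is sharp.

## 1. Introduction

Pulses in a single excitable fiber normally annihilate when they meet. Exceptions have been found numerically [1], and the rebound of very slow pulses has been analyzed through reduced equations [2,3]. For fast pulses, the singular limit is a free boundary problem [4,5], which has been studied with nucleation [6] and with annihilation [7].

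Interaction between fibers allows further possibilities. Traveling pulses in a pair of fibers, and their stability, were treated in [8,9]. Suetani, Yanagita and Aihara [10] simulated fibers with different diffusion coefficients and discovered soliton-like collision, recombination and overtaking. A numerical bifurcation study of the pulses followed [11]. We know of no proof of these collision phenomena. They are strong interactions, in which one front is destroyed and another is created.

In this paper we prove that soliton-like collision and overtaking occur in the model of [10] and repeat forever. We also determine the phase shift, which is the same in both cases.

The proof uses half-relaxed limits [12], Fife–McLeod barriers [13] and a spreading theorem of Aronson and Weinberger [14]. Interfaces stay thin because full excitation outruns any small disturbance, an idea that we take from Zlatoš [15]. The collision mechanism is related to the resetting of a circulating pulse by a stimulus [16].

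Section 2 states the result, and Section 3 develops local tools. Section 4 treats free pulses, Section 5 one collision, and Section 6 repeated collisions. Section 7 discusses the hypotheses.

## 2. Model

We scale $x$ so that $\kappa_1=1$ and $\kappa_2=\delta^2$. For $\{i,j\}=\{1,2\}$, the equations are

$$
\partial_tu_i=\kappa_i\partial_x^2u_i+f(u_i)-v_i+\epsilon(u_j-u_i),\qquad
\partial_tv_i=\tau(u_i-\gamma v_i),\tag{1}
$$

where $f(u)=u(u-\alpha)(1-u)$. The slow variables are $X=\tau x$ and $s=\tau t$, and $X$ runs over a ring of length $\ell$. We fix $\gamma$ and $b$ with

$$0<\gamma<4,\qquad b>\tfrac14,\qquad \epsilon=b\alpha^2,$$

and take $\alpha>0$ small. Initial data are continuous. Large rectangles $|u_i|\le K$, $|v_i|\le K/\gamma$ are invariant, so all solutions below are uniformly bounded, and $v_i$ is uniformly Lipschitz in $s$. The letter $K$ denotes various constants.

### 2.1 The two pulses

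Put $g(u)=f(u)-\epsilon u$ and $u_*=(1+\alpha)/3$, and let $F$ be $f$ or $g$. With $N=2F(u_*)$,

$$F(2u_*-w)=N-F(w).\tag{2}$$

The critical points $w^-<w^+$ of $F$, called folds, have values $-m$ and $N+m$. As $\alpha\to0$,

$$w^-=\tfrac\alpha2+O(\alpha^2),\qquad m=\tfrac{\alpha^2}4+O(\alpha^3),\qquad w^+\to\tfrac23,\qquad N\to\tfrac4{27}.$$

Let $h^-$ and $h^+$ be the inverses of $F$ on $(-\infty,w^-]$ and $[w^+,\infty)$. We add a subscript $f$ or $g$ when needed.

The singular pulse $(W_F,Z_F)(\xi)$ is a function of the age $\xi$, the slow time since excitation. It vanishes for $\xi<0$, and $Z'=W-\gamma Z$ for $\xi>0$. On the plateau $W=h^+(Z)$, until $Z=N$ at an age $A_F$. Afterwards $W=h^-(Z)$.

For the limiting cubic $F_0(w)=w^2(1-w)$, the profile obeys $(2-3W)W'=1-\gamma W(1-W)$. Its plateau ends at age $A_0$, and it returns to rest at age $D$, where

$$
A_0=\int_{2/3}^1\frac{(3w-2)\,dw}{1-\gamma w(1-w)},\qquad
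D=A_0+\int_{-1/3}^0\frac{(2-3w)\,dw}{1-\gamma w(1-w)}.\tag{3}
$$

For $-m<\nu<N+m$, the equation $w_t=w_{yy}+g(w)-\nu$ has the Nagumo front with speed

$$C(\nu)=3\,(u_*-h^0(\nu))/\sqrt2,$$

where $h^0(\nu)$ is the middle root of $g=\nu$. Put $c_2=C(0)$. A second speed $c_1$ is constructed in Lemma 1. Both tend to $1/\sqrt2$ as $\alpha\to0$.

A *configuration* $(p,q)$ consists of a right-moving synchronized pulse with front at $X=p$ and a solitary pulse in fiber 2 with front at $X=q$. The latter has direction $\chi=-1$ (head-on) or $\chi=1$ (overtaking). The *gap* is $q-p$ modulo $\ell$, taken in $[0,\ell)$.

Set $\xi=(p-X)/c_1$ and $\xi'=\chi(q-X)/(\delta c_2)$, with differences taken in $[-\ell/2,\ell/2)$. The *distance* of a state from $(p,q)$ is the supremum over $X$ of

$$
\begin{aligned}
&|v_1-Z_f(\xi)|+|v_2-Z_f(\xi)-Z_g(\xi')|\\
&\quad+\omega_f(\xi)|u_1-W_f(\xi)|+\omega_f(\xi)\omega_g(\xi')|u_2-W_f(\xi)-W_g(\xi')|.
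\end{aligned}
$$

The weight $\omega_F(\xi)=\min(1,|\xi|,|\xi-A_F|)$ vanishes only at the two jumps.

### 2.2 Main result

**Theorem.** *For every sufficiently small $\alpha$ there is a number $\Delta$, with $\Delta\to D$ as $\alpha\to0$, that has the following property. Given $\eta>0$ and any sufficiently large $T$, there is $\rho>0$ such that the conclusions below hold whenever*

$$0<\tau\le\rho,\qquad 0<\delta\le\rho\tau,\qquad \ell\ge1/\rho,\qquad \chi=\pm1,$$

*and the initial state is within $\rho$ of a configuration with gap in $[1,3]$.*

*There are infinitely many collision times $s_1<s_2<\cdots$, with $|c_1(s_{k+1}-s_k)/\ell-1|\le\eta$, and positions $q_k$ such that:*

1. *At time $s_k-1$ the state is within $\eta$ of $(q_k-c_1,\ q_k-\chi\delta c_2)$.*
2. *At time $s_k+T$ it is within $\eta$ of $(q_k+c_1T,\ q_k+\chi\delta c_2(T-\Delta))$.*
3. *On every unit interval in $[s_k+T,\,s_{k+1}-1]$ it stays within $\eta$ of a configuration moving with $\dot p=c_1$ and $\dot q=\chi\delta c_2$.*

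In the original time variable, each collision therefore delays the solitary pulse by approximately $D/\tau$.

## 3. Excitation and Propagation

### 3.1 The synchronized front

Fix $0<\theta\le1/200$ with $b\theta<\frac14<b(1-\theta)$. For small $\alpha$,

$$\alpha^3+\epsilon\theta<m_g<\epsilon(1-\theta)-\alpha^3.\tag{4}$$

**Lemma 1.** *For $\delta=0$ and $v_1=v_2=0$, the $u$-equations have a front from $(1,1)$ to $(0,0)$ whose components have strictly negative derivatives. Its speed $c_1$ tends to $1/\sqrt2$ as $\alpha\to0$.*

*Proof.* As functions of time at a fixed point, the components of a wave of speed $c$ satisfy

$$u''=c^2(u'-g(u)-\epsilon w),\qquad w'=g(w)+\epsilon u.$$

The origin has a simple eigenvalue near $c^2$ with a positive eigenvector, and the other eigenvalues are near zero. Follow the positive branch of the strong unstable manifold, which depends continuously on $c$ and $\alpha\ge0$. For $\alpha>0$, as long as $u'>0$ and $u<1$, we also have $w'>0$ and $w<1$.

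Suppose that $u'$ first vanishes while $u<1$. Then $u''<0$ there, because $u''=0$ would give $u'''=-c^2\epsilon w'<0$ and hence $u'<0$ just before. If instead $u$ first reaches $1$, then $u'>0$ there, because $u'=0$ would give $u''=c^2\epsilon(1-w)>0$. These two outcomes define disjoint open sets of speeds.

At $\alpha=0$, the function $P=u'/c^2$ satisfies $dP/du=1-F_0(u)/(c^2P)$. It equals $u(1-u)$ for $c=1/\sqrt2$. By comparison, smaller speeds give the first outcome and larger speeds give the second. Hence, for small $\alpha$, some $c_1$ near $1/\sqrt2$ gives neither.

That orbit increases to an equilibrium. By continuity in $(c,\alpha)$, its $u$-coordinate exceeds $1/2$, so it is $1-O(\epsilon)$. By (4), $g(w)=-\epsilon u$ forces $w>w^+$. Finally, $f(u)+f(w)=0$ gives $u=w=1$. ∎

### 3.2 Two frames

From now on we consider sequences of solutions with $\alpha$ fixed and

$$\tau\to0,\qquad\delta/\tau\to0,\qquad\ell\to\infty.$$

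The symbol $o(1)$ refers to this limit. We lift the ring to the line and allow time translations. Let $q=\tau x_*$ be the position of the solitary pulse at a reference time.

In the **inner frame**, $Y=\chi(X-q)/\delta$, $(w,z)=(u_2,v_2)$, $I=\epsilon u_1$ and $F=g$. Thus

$$\tau w_s=\tau^2w_{YY}+g(w)-\zeta,\qquad z_s=w-\gamma z,\qquad\zeta=z-I.\tag{5}$$

The fast variables are $(y,t)=(Y,s)/\tau$.

In an **outer frame**, $Y$ is a translate of $X$, $w=(u_1,u_2)$, $\zeta=z=(v_1,v_2)$, $I=0$ and $F=f$. A sequence of points is *regular* if $|X-q|/\delta\to\infty$, with distance measured on the ring.

In either frame, $\overline w(P)$ and $\underline w(P)$ are the largest and smallest limit points of $w$ along points tending to $P=(Y,s)$. In an outer frame both components are included, but fiber 2 is counted only along regular sequences. The same notation applies to $z$ and $\zeta$. Upper limits are upper semicontinuous, and lower limits are lower semicontinuous.

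A point is *low* if $\overline w<w^-$ and *high* if $\underline w>w^+$. These points form disjoint open sets $L$ and $H$. By (2), every statement about the $w$-equation has a *reflected* version that exchanges $L$ and $H$. A *cell* is a line $Y=\text{const}$.

Nonregular points can be ignored in an outer frame, for the following two reasons.

First, the solution of $G_t=G_{xx}-G+S$ with zero data satisfies $|G|\le K\sup_t\|S\|_{L^1}$. On $|x-x_*|\le(\delta/\tau)^{1/2}$, replace $u_2$ by its value at an endpoint, and subtract the corresponding $G=o(1)$ from $u_1$. Fiber 1 then satisfies (5), up to $o(1)$, with an input that involves only regular values of $u_2$. Near a regular sequence, fiber 2 satisfies (5) on its own scale.

Second, for comparison on a slow rectangle, let

$$E=K'\exp\bigl(K'/\tau+3t-|x-x_*|/\delta\bigr),$$

with $t$ measured from the base. Since $E_t-\delta^2E_{xx}\ge2E$ and $g'\le1$, the function $u_2-E$ is a subsolution of its equation with $v_2$ replaced by $v_2+E$. For large $K'$, strict upper bounds on $u_2$ and strict lower bounds on $v_2$ at regular points hold everywhere for these modified functions. Moreover,

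$$u_2\le\max(u_2-E,-K)+\min(E,2K).$$

The last term has integral $O(\delta/\tau)$, so it is removed from the first equation by another $G=o(1)$. Finally, $E\to0$ along regular sequences. The comparison principle for the cooperative $u$-system therefore applies with errors $o(1)$. Lower barriers are handled by reflection.

### 3.3 Local rules

**Lemma 2.** *After the initial time, $F(\overline w)\ge\underline\zeta$ and $F(\underline w)\le\overline\zeta$.*

*Proof.* For (5), center the fast variables at points where $w\to\overline w$. Parabolic estimates give an entire limit with its maximum at the origin. If $g(\overline w)<\underline\zeta$, this limit is a strict subsolution of the heat equation near that maximum, which is impossible.

In an outer frame, apply this argument to the fiber that attains $\overline w$. Its input is at most $\epsilon\overline w+o(1)$, so $g(\overline w)\ge\underline z-\epsilon\overline w$. The second inequality follows by reflection. ∎

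In particular, a point with $\overline\zeta<-m$ is high. At a low point with $\underline\zeta>-m$,

$$h^-(\overline\zeta)\le\underline w\le\overline w\le h^-(\underline\zeta),$$

and similarly at high points.

Suppose that $z$ converges at one point of a cell, that the cell is then low or high for an interval of time, and that $I$ converges except at finitely many times. Fatou's lemma and Gronwall's inequality show that $z$ converges to the solution of the *cell equation*

$$z'=h^\mp(z-I)-\gamma z,\tag{6}$$

as long as that solution has not reached the fold of its branch.

**Lemma 3.** *For each $\sigma_0\in[1/2,1/\sqrt2)$ there is $\mu>0$, independent of small $\alpha$, with the following property. Call a point **ready** if $\overline\zeta<\mu$ in the inner frame, or if $|\overline z|,|\underline z|<\alpha^3$ in an outer frame.*

*(a) A segment of ready points that starts in $\operatorname{cl}H$ and runs forward at speed at most $\sigma_0$ is high, except possibly at its starting point.*

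*(b) At a ready point outside $\operatorname{cl}H$, the upper limit of $w$ (inner frame) or of $u_1$ (outer frame) is less than $\theta$.*

*Proof.* By [14], every nonzero solution of $w_t=w_{yy}+F_0(w)$ on the line with values in $[0,1]$ tends to $1$ uniformly on $|y|\le\sigma t$, for each $\sigma<1/\sqrt2$. Fix $\sigma\in(\sigma_0,1/\sqrt2)$.

We claim that there are $t_0,R,\mu$ such that the following holds for (5) and small $\alpha$. If $w(0,0)\ge\theta/2$ and $\zeta\le\mu$ on the fast box of radius $R$, then

$$w\ge1-\theta\quad\text{for }t_0\le t\le2t_0,\ |y|\le\sigma t.$$

Indeed, any limit as $\alpha,\mu,1/R\to0$ is a bounded entire supersolution for $F_0$. It is nonnegative by comparison with the ODE. By the gradient estimate, it lies above a fixed nonzero bump at $t=0$. Choose $t_0$ from [14] for that bump and the level $1-\theta/2$. The claim follows by compactness.

Iterating the claim shows that $\overline w\ge\theta$ at the start of a segment implies $\underline w\ge1-\theta$ along it. This proves both assertions in the inner frame. In an outer frame, apply it to fiber 1. Wherever $u_1\ge1-\theta$, (4) and the scalar case of Lemma 2 force $u_2$ close to $1$. ∎

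A point $P$ is *shielded at speed $\sigma>0$* if, for some $h>0$, the backward cone

$$0<s_P-s\le h,\qquad |Y-Y_P|\le\sigma(s_P-s)$$

is low. In the next lemma, $\varphi$ is a front of speed $c$ at level $\zeta=\nu$. It is any Nagumo front in the inner frame, and the front of Lemma 1, with $\nu=0$, in an outer frame. Put $k=1/(2\|\varphi'\|_\infty)$.

**Lemma 4.** *Let $P$ be shielded at speed $\sigma$, with $\underline\zeta(P)>-m$. Then $P$ is low in each of these cases:*

*(a) $\sigma=2$;*

*(b) $\sigma=1/4$, and $P$ is ready and outside $\operatorname{cl}H$;*

*(c) $\underline\zeta(P)\ge\nu$ and $\sigma>c-k(\underline\zeta(P)-\nu)$.*

*In the opposite direction:*

*(d) If $P\in\operatorname{cl}H$ and $\overline\zeta(P)\le\nu$, then a short forward cone at $P$ of any positive speed less than $c+k(\nu-\overline\zeta(P))$ is high, apart from its vertex.*

*Proof.* For (a)–(c), use a small rectangle whose base is the base of the cone and whose top is just above $P$.

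Choose $w_1<w^-$ such that $w\le w_1$ on the base and $F(w_1)<\underline\zeta$ on the rectangle. Let $\Lambda>0$ bound $F'$ from above on the range of $w$. With $y$ measured from the center, $t$ from the base, and $R=\sigma h/\tau$, comparison gives

$$w\le w_1+Ke^{2\Lambda t}\left(e^{\sqrt\Lambda(y-R)}+e^{-\sqrt\Lambda(y+R)}\right)+o(1).$$

Thus $P$ is low if $\sigma>2\sqrt\Lambda$. Taking $\Lambda=1/3$ proves (a).

For (b) in the inner frame, Lemma 3(b) allows $\Lambda=3\theta$. In an outer frame it gives $u_1<\theta$. By (4), the scalar barrier just used keeps $u_2<w_g^-<\theta$ at regular points. So $\Lambda=3\theta$ is again allowed.

For (c), choose a slightly smaller admissible speed $\sigma'$. The function $\varphi(y-\sigma't)+\lambda$ has, componentwise, the residual

$$(\sigma'-c)|\varphi'|-[F(\varphi+\lambda)-F(\varphi)]+\zeta-\nu+o(1).$$

This has a positive lower bound if $\lambda>0$, and then the rectangle, are chosen small. If $\underline\zeta(P)>\nu$, this follows from the choice of $k$. If $\underline\zeta(P)=\nu$, the second term is positive near the ends of the front, and the first term dominates elsewhere.

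Start two such fronts just inside the sides of the rectangle, facing inward. Add them and subtract the common lower state. They remain a positive slow distance apart, so their interaction is $o(1)$. Lemma 2 gives the ordering on the parabolic boundary, and comparison proves (c).

For (d), use two outward fronts lowered by $\lambda$. Start them inside a short high interval close to $P$, and let that interval tend to $P$. ∎

We usually apply Lemma 4 to an *earliest* non-low point of a compact set, which exists because $L$ is open.

**Lemma 5.** *If a cell is low for all $s\le s_0$, and $I\to0$ there, then $w,z\to0$ on that half-line.*

*Proof.* Consider first (5) with $|I|\le I_0+o(1)$. For $w\le w_g^-$ we have $-g(w)/w\ge\lambda^2:=\alpha/3$. Let

$$\psi=\tfrac\lambda2e^{-\lambda|y-y_0|},\qquad \mathcal E=\int\psi\,(\tau w^2+z^2)\,dy.$$

On a compact time interval, a slow neighborhood of the cell is low, and the mass of $\psi$ outside it is $o(1)$. Since $\psi''\le\lambda^2\psi$,

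$$\mathcal E_s\le\int\psi(-\lambda^2w^2+2wI-2\gamma z^2)+o(1)\le-2\gamma\mathcal E+2I_0^2/\lambda^2+o(1).$$

Starting arbitrarily far in the past gives $\limsup\int\psi z^2\le I_0^2/(\gamma\lambda^2)$.

Next, $|w|_t\le|w|_{yy}-\lambda^2|w|+|z|+|I|$. The Green function of $\lambda^2-\partial_y^2$ is $\psi/\lambda^2$, and $z$ changes by $o(1)$ in bounded fast time. Hence

$$\limsup|w|\le K\alpha^{-3/2}I_0,$$

with $K$ independent of $\alpha$. In the inner frame, $I_0=0$. In an outer frame, let $M$ be the supremum of $|\overline w|$ and $|\underline w|$ on the half-line. Applying the estimate to both fibers gives $M\le Kb\sqrt\alpha\,M$, so $M=0$. The equation for $z$ then gives $z\to0$. ∎

## 4. Stability of Synchronized and Solitary Pulses

In this section $I\to0$, and constants may depend on $\alpha$. We write $c=c_1$ in an outer frame, $c=c_2$ in the inner frame, and $A=A_F$.

The limit is *$\eta$-close to a pulse* at time $s$ if there is a position $p$ such that:

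- $\overline z$ and $\underline z$ are within $\eta$ of $Z_F((p-Y)/c)$;
- points farther than $\eta$ from $p$ and $p-cA$ are high between these positions and low elsewhere.

For $\eta=0$ we call the limit *exact*. Lemma 2 then gives convergence of $w$ away from the jumps.

**Proposition 6.** *There is $\eta_1>0$ such that the following hold.*

*(a) A limit that is exact at time $s_0$ stays exact and moves with speed $c$.*

*(b) A limit that is $\eta_1$-close to a pulse for all $s<0$ is exact.*

*Proof.* In case (a), the Lipschitz bound on $z$ and Lemma 4(a) give $\eta_1$-closeness for a fixed positive time. It suffices to prove exactness on that interval and iterate. We treat both cases together. Choose $\eta_1$ so small that all points used below near the front are ready, and likewise, after reflection, near the back.

*Step 1: every non-low point near the front lies in $\operatorname{cl}H$.* Suppose that $P$ does not. Take its backward cone of speed $1/4$ and height $16\eta_1$, cut off at $s_0$ in case (a). By Lemma 3(a), the cone misses $\operatorname{cl}H$. By Lemma 4(b), its earliest non-low point $Q$ lies on the base.

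If the base is at $s_0$, exactness gives $Q\in\operatorname{cl}H$, a contradiction. Otherwise there is a high point within $3\eta_1$ of $Q$ at the same time. It is joined to $P$ at speed less than $1/2$, which contradicts Lemma 3(a).

*Step 2: the front.* Let $e(s)$ be the rightmost non-low point. This function is upper semicontinuous, and it is strictly increasing by Step 1 and Lemma 3(a). Every cell $Y\ge e(s)$ was therefore low at all earlier times. By Lemma 5 or (6), it has $z=0$ at time $s$.

Lemma 4(d) now shows that $e$ advances at speed at least $c$. If its mean speed on some interval exceeded $\sigma>c$, the backward cone of speed $\sigma$ from the final point would have a low base. The earliest non-low point of that cone would have $z=0$, contradicting Lemma 4(c). Hence $e(s)=cs+\text{const}$.

Lemma 3(a) makes the strip of width $2\eta_1$ behind the front high. Each cell then follows the plateau solution of (6) for as long as it stays high.

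*Step 3: the back.* Let $\tilde e(s)$ be the rightmost non-high point behind the plateau. By reflection, it lies in $\operatorname{cl}L$ and increases. At that point, $z$ equals the plateau solution at age $\xi(s)=(e(s)-\tilde e(s))/c$. We know that $|\xi-A|\le K\eta_1$.

Fix $\beta>0$. Where $\xi\ge A+\beta$, the value $z$ exceeds $N$ by a fixed amount. By reflected Lemma 4(d), the back then has speed at least $c+\beta'$, for some $\beta'>0$. Where $\xi\le A-\beta$, reflected Lemma 4(c) and the earliest-point argument bound its speed by $c-\beta'$.

A nonzero deviation $\xi-A$ therefore keeps its sign and grows at least linearly backward in time. This contradicts exactness at $s_0$ in case (a), and boundedness in case (b). Thus $\xi=A$. Reflected Lemma 3(a) and (6) now identify the tail. ∎

Call a state *free* if it is within $\eta_0$ of a configuration with gap in $[1,\ell-1]$. Here $\eta_0$ is fixed and small compared with $\eta_1$.

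The functions $v_1$ and $v_2-v_1$ determine $p$ up to $K\eta_0$ and $q$ up to $K\eta_0\delta$. During a free period, $p$ and $q/\delta$ consequently change by at most $K(|s-s'|+\eta_0)$ between times $s$ and $s'$.

**Corollary 7.** *(a) Suppose that the initial distance from a configuration tends to zero, with gap at least $1/2$ and $\ell-\mathrm{gap}\to\infty$. Then the outer limit is exact at all later times. The distance from the freely moving configuration tends to zero on bounded intervals that end a positive time before its fronts meet.*

*(b) Suppose that the solutions are free on intervals whose lengths tend to infinity. At the final time, their distance from a configuration with $\ell-\mathrm{gap}\to\infty$ tends to zero.*

*Proof.* (a) The barrier in Lemma 4(a) shows that the limits are exact at the initial time. Apply Proposition 6(a) in the outer frame centered at the synchronized pulse. This gives $I\to0$ in the inner frame until the fronts meet, so the proposition applies there too. In an outer frame infinitely far from the synchronized pulse, Lemma 4(a) and (6) preserve the rest state. Every sequence of points has a subsequence covered by one of these frames, which gives uniformity in $X$.

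(b) Use the same frames, with Proposition 6(b) and Lemma 5. The synchronized pulse has moved at speed $c_1$ for an infinite time without crossing $q$. It is therefore either behind $q$ or infinitely far away. This gives $\ell-\mathrm{gap}\to\infty$, and also $I\to0$ in the inner frame. ∎

## 5. Soliton-like Pulse Collision

Suppose that the initial distance from a configuration with gap in $[1,3]$ tends to zero. Let the freely moving fronts meet at time $s=0$ and position $q_0$, and center the inner frame there.

**Proposition 8.** *For $s>0$, the upper limit of the distance from*

$$\bigl(q_0+c_1s,\ q_0+\chi\delta c_2(s-\Delta)\bigr)$$

*is bounded, locally uniformly in $s$, by a function that tends to zero as $s\to\infty$. This function and $\Delta$ do not depend on the sequence or on $\chi$. Moreover, $\Delta\to D$ as $\alpha\to0$.*

The proof occupies this section. Constants $K$ are now independent of $\alpha$. We write $o_\alpha$ for a quantity that tends to zero with $\alpha$, uniformly in $Y$ and in the sequence.

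### 5.1 The stimulus

By Corollary 7(a), $I\to\epsilon U(s)$ with $U=W_f$, except at the two jumps of $U$. At those times, Lemma 2 confines the limits of $I$ between the one-sided values. For $s<0$, the inner limit is the exact pulse with front $Y=c_2s$.

The function $U$ decreases on the plateau and jumps downward at its end. On the tail, $U'=(U-\gamma f(U))/f'(U)$, $U^2\le Z_f$ and $Z_f'\le-\gamma Z_f$. Thus, for $s>0$,

$$U'\le K\ \text{ in the sense of distributions},\qquad |U|\le Ke^{-\gamma s/2}.\tag{7}$$

The low cell equation consequently has two properties for $s>0$.

- **(L1)** The value $\zeta=z-\epsilon U$ cannot decrease to $-m$. Indeed, for $-m<\zeta\le-m/2$ we have $\zeta'\ge\alpha/K-K\alpha^2>0$.
- **(L2)** If $|z|\ge\epsilon|U|$, then $|z|'\le-\gamma|z|$. This holds because $h^-(\zeta)$ and $\zeta$ have opposite signs.

### 5.2 Exit curves and excitation cycles

The next lemma shows that a cell leaving one branch passes directly to the other.

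**Lemma 9.** *Let $s=r(Y)$ be a low, 2-Lipschitz curve, and let $e(Y)$ be the first later time at which the cell is not low. Suppose that $\overline\zeta\le\mu/2$ for $r\le s\le e$. Suppose also that every exit point $(Y,e(Y))$ with $s<0$ or $\underline\zeta\le-m$ lies in $\operatorname{cl}H$.*

*Then all exit points lie in $\operatorname{cl}H$, and $e$ is either identically infinite or $1/\sigma_0$-Lipschitz. The reflected statement also holds.*

*Proof.* The function $e$ is lower semicontinuous. At an exit point in $\operatorname{cl}H$, Lemma 3(a) gives

$$e(Y')\le e(Y)+|Y'-Y|/\sigma_0$$

for $Y'$ near $Y$. Let $s_*\ge0$ be the infimum of the times of exit points outside $\operatorname{cl}H$. It follows that $\min(e,s_*)$ is $1/\sigma_0$-Lipschitz. We must show that $s_*=\infty$.

Otherwise, take an exit point $P\notin\operatorname{cl}H$ with $s_P<s_*+h$, where $h$ is small. An exit point in the backward cone of speed $1/4$ from $P$ satisfies

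$$s_*-2|Y-Y_P|\le e(Y)\le s_P-4|Y-Y_P|.$$

So there is an earliest such point $Q$, and it lies within $Kh$ of $P$. The point $Q$ is shielded at speed $1/4$.

Each point of the segment $QP$ is within time $Kh$ of the interval $[r,e]$ of its cell. Since $z$ is Lipschitz in time and $I=O(\epsilon)$, the segment is ready. Lemma 3(a) gives $Q\notin\operatorname{cl}H$, so $\underline\zeta(Q)>-m$ by hypothesis. Lemma 4(b) now makes $Q$ low, a contradiction. ∎

Put $a_1(Y)=\min(Y/c_2,0)$.

**Lemma 10.** *Let $a$ be either $a_1$ or a nonnegative function with Lipschitz constant at most $\sqrt2+o_\alpha$. Suppose that its graph lies in $\operatorname{cl}H$, and that $z$ converges there with $|z|\le o_\alpha$.*

*Then there is a Lipschitz curve $d=a+A_0+o_\alpha$ in $\operatorname{cl}L$ such that cells are high for $a<s<d$ and low for $d<s\le a+D-o_\alpha$. They obey (6) throughout, and $|z|\le o_\alpha$ at the final time.*

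*Proof.* By Lemma 3(a), each cell is high for a fixed time after $a(Y)$. Let $d(Y)$ be its first exit from $H$. By Lemma 2, this exit occurs no later than the time at which (6) reaches or jumps past the upper fold. The right side of (6) on that branch is bounded below by a positive constant, because $\gamma<4$. Hence $d\le a+A_0+o_\alpha$.

Fix a small $\beta>0$. While a cell is high and $s\le a+A_0-\beta$, we have $\overline\zeta\le N-\beta'$, with $\beta'>0$ independent of $\alpha$. Suppose that the strip $a<s\le a+A_0-\beta$ contains a non-high point. All such points have $s\ge0$, so we can take an earliest one, $Q$, in a backward cone of speed 2.

Let $\sigma=c_2-k\beta'/2$. For small $\alpha$ we have $\sigma\operatorname{Lip}(a)<1$. A short backward cone of speed $\sigma$ from $Q$ therefore stays in the strip and is high. This contradicts reflected Lemma 4(c). Thus $d=a+A_0+o_\alpha$.

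We next apply reflected Lemma 9 with $r=a+A_0-\beta$ and $\beta$ small. Exits at $s<0$ lie on the exact back. It remains to check an exit point $Q$ with $\overline\zeta(Q)\ge N+m$. Such a point has $s>0$, because $\overline\zeta\le N$ for $s\le0$.

If $Q\notin\operatorname{cl}L$, reflected Lemma 3(b) gives $w>2/3-\theta$ near $Q$. Since $z(Q)=4/27+o_\alpha$ and $\gamma<4$, we get $z_s\ge1/20$ nearby. By (7), $\underline\zeta>N+m$ immediately above $Q$. Those points are low by Lemma 2, a contradiction. Hence $d$ is Lipschitz and its graph lies in $\operatorname{cl}L$.

By reflected Lemma 3(a), the cells are low for a fixed time after $d$. While they remain low and $s\le a+D-\beta$, equation (6) gives a positive lower bound for $\underline\zeta$ that is independent of $\alpha$. The strip argument, now with Lemma 4(c), excludes an exit. Since $\beta$ is arbitrary, the remaining assertions follow from the definition of $D$. ∎

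### 5.3 Proof of Proposition 8

*The incoming front disappears.* Just after $s=0$, the cells $Y\ge0$ have $\zeta$ close to $-\epsilon<-m$, so they are high. Lemma 10 therefore applies to $a_1$.

*A new front appears.* Let $Y_1$ be the point in the incoming tail where $z(Y_1,0)=\epsilon-m$. For $z\ge\epsilon-m$ on the tail, $|h^-(z)|\ge\sqrt z/K$. The decay from a small level $z$ to $\epsilon-m$ thus takes time at most $K\sqrt z$, which gives

$$-Y_1/c_2=D+o_\alpha.\tag{8}$$

Let $a_2(Y)$ be the first exit from $L$ after the first cycle. For $Y<Y_1$, the stimulus makes $\overline\zeta<-m$ just after $s=0$. Hence $a_2=0$ on $Y\le Y_1$, and these exit points lie in $\operatorname{cl}H$.

For $Y>Y_1$, property (L1) gives $\underline\zeta>-m$ up to and including the exit. By (L2), $|z|\le o_\alpha$ from the end of the first cycle until the exit. Lemma 9 applies for each $\sigma_0<1/\sqrt2$ once $\alpha$ is small. So $a_2$ is nonnegative and $(\sqrt2+o_\alpha)$-Lipschitz, and its graph lies in $\operatorname{cl}H$. Lemma 10 gives a second cycle, with back $d_2$.

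*There is no third cycle.* After the second cycle, (L1) keeps $\underline\zeta>-m$. An earliest further exit in a backward cone of speed 2 would contradict Lemma 4(a).

Thus $z$ converges everywhere along the whole sequence. Interlacing any two sequences shows that the limit depends neither on the sequence nor on $\chi$.

*The delay.* By Lemma 4(c), every exit point with $Y>Y_1$ has earlier exit points in arbitrarily short backward cones of any speed greater than $C(\underline\zeta)$. Together with Lemma 4(d), this shows that $a_2$ has no local minimum on $(Y_1,\infty)$, and that $|a_2'|=1/C(\zeta)$ almost everywhere there. If $a_2$ began to decrease, it would continue to do so and become negative. Therefore

$$a_2'=1/C(\zeta)\quad\text{for almost every }Y>Y_1.$$

By (7) and (L2), $|\zeta|\le o_\alpha e^{-\gamma a_2/2}$ on this curve. Also $|C(\zeta)-c_2|\le K|\zeta|^{1/2}$. Hence $a_2'-1/c_2$ has $L^1$ norm $o_\alpha$ on $(Y_1,\infty)$. By (8),

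$$\Delta:=\lim_{Y\to\infty}\bigl(a_2(Y)-Y/c_2\bigr)=D+o_\alpha.$$

*The width recovers.* Let $\xi=d_2-a_2$. As $Y\to\infty$, we have $a_2'\to1/c_2$, while the stimulus and the value of $z$ at excitation tend to zero. Fix $\beta>0$ and take $Y$ large.

Where $\xi>A_g+\beta$, reflected Lemma 4(d) gives $\xi'\le-\beta'$ almost everywhere, for some $\beta'>0$.

Where $\xi<A_g-\beta$, reflected Lemma 4(c) shows that $d_2$ has no local minimum and that $|d_2'|\ge a_2'+\beta'$. If $d_2$ began to decrease there, $\xi$ would remain in this range and eventually become negative. Hence $\xi'\ge\beta'$. It follows that $\xi\to A_g$.

*Conclusion.* Equation (6) and property (L2) now show that

$$\sup_Y\bigl|z(Y,s)-Z_g(s-Y/c_2-\Delta)\bigr|\to0\qquad(s\to\infty).$$

Lemma 2 gives the corresponding weighted convergence of $w$. The outer frames in Corollary 7(a) cover fiber 1 and all regular points of fiber 2. This proves Proposition 8. ∎

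## 6. Repeated Collisions, Recombination and Overtaking

*Proof of the Theorem.* Choose $T_1$ so large that, from time $T_1$ after the start, the bound in Proposition 8 is below $\eta_0/2$ and the synchronized front has passed the solitary one by at least 2. Define the *return time* as the first time after $T_1$ at which the state is within $\eta_0$ of a configuration with gap in $[1,2]$. Let $T$ be large enough that the bound in Proposition 8 is below $\eta/2$ for $s\ge T$.

*One circuit.* Consider any sequence as in Section 5. Let $s^*$ be the return time or, if it comes earlier, the first time after $T_1$ at which the distance from the configurations with gap in $[1,\ell-1]$ reaches $\eta_0$. Proposition 8 gives $s^*\to\infty$.

By Corollary 7(b), the distance from a configuration tends to zero along every sequence of times that tends to infinity and does not exceed $s^*$. By Corollary 7(a), the fronts then move at their stated speeds. The gap decreases at rate $c_1+o(1)$, so $s^*$ is finite.

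At $s^*$ the distance tends to zero, the gap is at least $2-K\eta_0$, and $\ell-\mathrm{gap}\to\infty$. Hence $s^*$ is the return time, the gap is $2+O(\eta_0)$, and

$$s^*=(1+o(1))\,\ell/c_1.$$

The sequence was arbitrary. Consequently there is $\rho_0>0$ such that, whenever $\tau$, $\delta/\tau$, $1/\ell$ and the initial distance are at most $\rho_0$, the conclusions of the theorem hold for one circuit. Moreover, the solution is then free for a time at least $\ell$ before its return.

*Induction.* By Corollary 7(b), there is $\rho\le\rho_0$ with the following property. If $\tau,\delta/\tau,1/\ell\le\rho$, every solution that has been free for time $\ell$ is within $\rho_0$ of a configuration. At the return time, this configuration has gap in $[1,3]$. The hypothesis for one circuit is therefore restored, and the argument repeats indefinitely. ∎

The two curves $a_1$ and $a_2$ also explain how the phenomena of [10] are related. The incoming solitary front ends at $Y=0$, and the outgoing front begins at $Y_1<0$.

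For $\chi=-1$, the synchronized pulse arrives from $Y>0$. The two fronts in fiber 2 annihilate, and a new excitation appears behind the refractory zone.

For $\chi=1$, it arrives from $Y<0$. Its partner in fiber 2 is held back at $Y_1$ and becomes solitary, while the former solitary front joins fiber 1. This is overtaking by recombination. Both events have the same inner limit, and hence the same delay.

## 7. Summary and Discussion

We have proved that synchronized and solitary pulses in (1) survive infinitely many collisions, for an open set of initial states. The errors do not accumulate, and (3) gives the limiting delay. Neither diffusion of the inhibitor nor a modification of the kinetics is needed.

Two hypotheses are sharp for this conclusion.

First, let $0<b<1/4$, and suppose that the outer limit is a moving synchronized pulse. At its front $v_i=0$, so Lemma 2 gives $u_1\le1+o(1)$. Fiber 2 then has $\underline\zeta\ge-\epsilon>-m_g$, and Lemma 4(a) keeps its regular cells low as the front passes. This is a contradiction, so the constant $1/4$ cannot be lowered.

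Second, $\delta/\tau\to0$ is necessary for the error to tend to zero. Near a free solitary pulse, $u_1,v_1\to0$ uniformly. The first equation of (1) then forces $u_2\to0$ in distributions in $(x,t)$. This is impossible unless the length of the solitary plateau, which is of order $\delta/\tau$, tends to zero.

The theorem is asymptotic. Its smallness constants come from compactness, so it does not certify the particular parameter values simulated in [10]. At fixed $\tau$ it gives closeness to the singular profiles for all time, and does not assert convergence to exact traveling waves. Locking, reentry and moderate diffusion ratios are not treated.

## References

1. M. Argentina, P. Coullet, V. Krinsky, J. Theor. Biol. 205 (2000) 47.
2. S.-I. Ei, M. Mimura, M. Nagayama, Physica D 165 (2002) 176.
3. Y. Nishiura, T. Teramoto, K.-I. Ueda, arXiv:2306.06421.
4. J. J. Tyson, J. P. Keener, Physica D 32 (1988) 327.
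5. P. Soravia, P. E. Souganidis, SIAM J. Math. Anal. 27 (1996) 1341.
6. X. Chen, C. Gao, J. Partial Differential Equations 19 (2006) 48.
7. Y.-Y. Chen, H. Ninomiya, C.-H. Wu, arXiv:2104.04971.
8. A. Bose, SIAM J. Appl. Math. 55 (1995) 1650.
9. A. Bose, C. K. R. T. Jones, Indiana Univ. Math. J. 44 (1995) 189.
10. H. Suetani, T. Yanagita, K. Aihara, arXiv:nlin/0610071.
11. T. Yanagita, H. Suetani, K. Aihara, Phys. Rev. E 78 (2008) 056208.
12. G. Barles, B. Perthame, SIAM J. Control Optim. 26 (1988) 1133.
13. P. C. Fife, J. B. McLeod, Arch. Rational Mech. Anal. 65 (1977) 335.
14. D. G. Aronson, H. F. Weinberger, Adv. Math. 30 (1978) 33.
15. A. Zlatoš, arXiv:1503.07599.
16. T. Nomura, L. Glass, Phys. Rev. E 53 (1996) 6353.
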